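\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ls}{(-\Delta)^s}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}

\title{Uniqueness of tangent maps for fractional harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
We show that a fractional harmonic map into a real analytic manifold has only one tangent map at an isolated singularity, provided that some blow-up sequence converges strongly to a map which is smooth away from the origin. This holds for every order $s\in(0,1)$ and for stationary as well as minimizing maps, and it answers a question of Millot and Pegon. The proof rests on a \emph{\L{}ojasiewicz--Simon gradient inequality} for the nonlocal energy of the link. We also construct minimizers which show that analyticity cannot be replaced by smoothness, and that the convergence is in general only logarithmic.

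\tableofcontents

\section{Introduction}

Singularities of solutions to geometric variational problems are studied through their blow-up limits. These limits are produced by compactness, so they may depend on the sequence of scales. For energy minimizing harmonic maps into real analytic manifolds, Simon proved in \cite{Si83} that a tangent map which is smooth away from the origin is the only one, see also \cite{Si96}. Adams and Simon \cite{AS} and Gulliver and White \cite{GW} showed that the convergence may be logarithmically slow. White \cite{Wh} found a smooth target for which uniqueness fails. Chen and Yin extended Simon's theorem to biharmonic maps in \cite{CY}. More recently, Caniato and Parise \cite{CP} gave a proof by a log-epiperimetric inequality, and Carducci and Velichkov \cite{CV} obtained its counterpart for the one-phase free boundary problem.

Here we are concerned with \emph{fractional harmonic maps}, which go back to Da Lio and Rivi\`ere \cite{DR}. Throughout, $s\in(0,1)$, $\kappa:=n-2s>0$, and $N\subset\R^d$ is a smooth compact submanifold without boundary. We write $\Pi$ for the nearest point projection onto $N$, $P(p)$ for the orthogonal projector onto $T_pN$, and $D_r(x)$ for balls in $\R^n$. The $s$-Dirichlet energy of $u:\R^n\to N$ in an open set $\Omega$ is
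\[
\mathcal E_s(u,\Omega):=\frac{c_{n,s}}4\iint_{\R^{2n}\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\dd x\dd y ,
\]
where $c_{n,s}$ is the constant in the singular integral defining $\Ls$. A map of finite energy is \emph{$s$-harmonic} in $\Omega$ if it is critical for the variations $\Pi(u+\eps\psi)$ with $\psi\in C_c^\infty(\Omega,\R^d)$. Where $u$ is smooth, this means
\[
\Ls u\perp T_uN .
\]
An $s$-harmonic map is \emph{stationary} if it is also critical for compactly supported inner variations. It is \emph{minimizing} if it has least energy among the $N$-valued maps that agree with it outside a compact subset of $\Omega$. Minimizing maps are stationary.

The regularity theory of these maps is based on the Caffarelli--Silvestre extension \cite{CS}. Write $X=(x,z)\in\R^n\times(0,\infty)$ and $a:=1-2s$. The extension $U(\cdot,z)$ is the convolution of $u$ with the probability density proportional to $z^{2s}(|x|^2+z^2)^{-(n+2s)/2}$. We set
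\[
\dd m:=d_s z^a\dd X,\qquad d_s:=\frac{2^{2s-1}\Gamma(s)}{\Gamma(1-s)},\qquad
\Theta(x,r):=r^{-\kappa}\int_{B_r^+(x)}|\nabla U|^2\dd m ,
\]
where $B_r^+(x)$ is the upper half-ball centered at $(x,0)$. For stationary maps, $\Theta(x,r)$ is nondecreasing in $r$. Therefore the rescalings $u_r:=u(r\,\cdot)$ are precompact in $L^2_{\rm loc}$ as $r\to0$, and their limits are homogeneous of degree zero. These limits are the \emph{tangent maps} of $u$ at the origin.

Partial regularity for $s=\frac12$ is due to Moser \cite{Mo} and to Millot and Sire \cite{MS}. Millot, Pegon and Schikorra \cite{MPS} treated all orders $s$ when $N$ is a sphere. For such targets and $s\neq\frac12$, He, Xiang and Zheng \cite{HXZ} proved that the singular strata are rectifiable, and that at almost every point of a stratum all tangent maps share a plane of symmetry. This does not identify the tangent maps themselves.

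Their uniqueness was left open even in the simplest case. Millot and Pegon \cite{MP} proved that the nonconstant tangent maps of a minimizing $\frac12$-harmonic map from a planar domain into $\Sp^1$ are of the form $Ox/|x|$ with $O\in O(2)$. In the introduction of \cite{MP} they raise the question whether $O$ is independent of the sequence of scales, and they point out that no \L{}ojasiewicz--Simon inequality is known in this setting. Inequalities of this type have been used for scalar fractional gradient flows, for instance in \cite{JX,ASS}. The blow-up problem differs from these in that the equation is nonlocal also in the variable $\log r$, which plays the role of time.

We answer this question, in all dimensions and for all orders. The first step is a gradient inequality on $S:=\Sp^{n-1}$. For $v:S\to\R^d$ let $Av$ be the restriction to $S$ of $\Ls[v(x/|x|)]$. For $N$-valued $v$ we put
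\[
F(v):=\int_S Av\cdot v,\qquad \tau(v):=P(v)Av .
\]
We identify $0$-homogeneous maps with their restrictions to $S$, and we fix the Sobolev exponent $\ell:=n+3$.

\begin{theorem}[\L{}ojasiewicz--Simon gradient inequality]\label{thm:LS}
Let $N$ be real analytic and let $\varphi\in C^\infty(S,N)$ satisfy $\tau(\varphi)=0$. Then there are $Z,\delta>0$ and $\theta\in[\frac12,1)$ such that
\[
\|\tau(v)\|_{L^2(S)}\ge Z\,|F(v)-F(\varphi)|^\theta
\]
for all $v\in H^\ell(S,N)$ with $\|v-\varphi\|_{H^\ell}\le\delta$.
\end{theorem}

To treat several classes of solutions at once, we use the following property of a stationary map $u$ in $D_1$.
\begin{enumerate}
\item[(R)] There is $\eps_1>0$ such that $u$ is smooth near every $x\in D_1\setminus\{0\}$ with $\lim_{r\to0}\Theta(x,r)<\eps_1$.
\end{enumerate}
It holds trivially if the origin is an isolated singularity, that is, if $u$ is smooth in $D_1\setminus\{0\}$. By \cite[Theorems 1.2 and 5.1]{MPS} it holds for \emph{every} stationary map into a round sphere.

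\begin{theorem}\label{thm:unique}
Let $N$ be real analytic and let $u$ be a stationary $s$-harmonic map in $D_1$ with property {\rm(R)}. Suppose that $u_{r_j}\to\varphi$ in $L^2_{\rm loc}$ for some sequence $r_j\to0$, and that $\varphi$ is smooth in $\R^n\setminus\{0\}$. If $s=\frac12$, suppose also that the convergence holds in $H^{1/2}_{\rm loc}(\R^n\setminus\{0\})$.

Then $\varphi$ is the only tangent map of $u$ at the origin. Moreover, $u$ is smooth in a punctured neighborhood of the origin, and there is $\alpha>0$ such that
\[
\|u_r-\varphi\|_{C^k(S)}\le C_k\,|\log r|^{-\alpha}
\]
for all $k$ and all small $r$.
\end{theorem}

In low dimensions the assumptions on the blow-up are automatically satisfied.

\begin{corollary}\label{cor:low}
In each of the following cases, $u$ has a unique tangent map at every point.
\begin{enumerate}
\item[\rm(i)] $N$ is a round sphere, $n=2$, $s\in(0,1)$, and $u$ is minimizing.
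\item[\rm(ii)] $N$ is a round sphere, $u$ is stationary, and either $n=2$, $s>\frac12$ or $n=1$, $s<\frac12$.
\item[\rm(iii)] $s=\frac12$, $u$ is minimizing, and either $n=2$ and $N$ is real analytic, or $n=3$ and $N=\Sp^{d-1}$ with $d\ge3$.
\end{enumerate}
If $x_0$ is a singular point of a minimizing $\frac12$-harmonic map from a planar domain into $\Sp^1$, then there are $O\in O(2)$ and $C,\beta>0$ such that, for $x$ near $x_0$,
\[
\Big|u(x)-O\frac{x-x_0}{|x-x_0|}\Big|\le C|x-x_0|^\beta .
\]
\end{corollary}

Our last result contains fractional counterparts of the examples in \cite{Wh} and \cite{AS,GW}. We construct the map first and, in the smooth case, fit the target to it afterwards.

\begin{theorem}\label{thm:examples}
Let $n\ge2$ and $s\in(0,1)$. There are stationary $s$-harmonic maps $u$ in $D_1$, smooth away from the origin, of each of the following kinds.
\begin{enumerate}
\item[\rm(a)] The target is a smooth closed hypersurface of $\R^n\times\mathbb C$, and the tangent maps of $u$ at the origin are the maps $(x/|x|,e^{i\vartheta})$, $\vartheta\in\R$.
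\item[\rm(b)] For a given integer $k\ge2$, the target is a real analytic closed hypersurface of $\R^n\times\R$, and $|u(x)-(x/|x|,0)|$ is comparable to $\big|\log|x|\big|^{-1/(2k-2)}$ as $x\to0$.
\end{enumerate}
If $n$ is large enough, depending only on $s$, these maps are minimizing.
\end{theorem}

\subsection{Preliminaries on the extension}

We use the following standard facts about bounded maps $u$ and their extensions $U$, see \cite{CS}, \cite[Section 2]{MPS} and, for (E4), \cite[Section 2]{RS}.
\begin{enumerate}
\item[(E1)] $U$ solves $\dv(z^a\nabla U)=0$. If $u_j\to u$ boundedly in $L^2_{\rm loc}$, then $U_j\to U$ in $C^\infty_{\rm loc}(\{z>0\})$. If in addition $u_j\to u$ in $H^s$ near $x$, then $\nabla U_j\to\nabla U$ in $L^2(m)$ near $(x,0)$.
\item[(E2)] Where $u$ is smooth, the functions $\nabla_x^kU$ and $z^a\partial_z\nabla_x^kU$ are continuous up to $z=0$, and $-d_sz^a\partial_zU\to\Ls u$. They are bounded locally in terms of $\|u\|_\infty$ and local $C^{k+2}$-norms of $u$.
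\item[(E3)] We have $\min_{p\in\R^d}\int_{D_1}|u-p|^2\le C\,\Theta(0,1)$. Compactly supported $W\in H^1(m)$ satisfy, for every $\eps>0$,
\[
\int_{\R^n}|W(x,0)|^2\dd x\le\eps\int|\nabla W|^2\dd m+C_\eps\int|W|^2\dd m .
\]
\item[(E4)] If $\Ls u\in C^\mu$ in a ball, then $u\in C^{\mu'}$ in every smaller ball for all $\mu'<\mu+2s$, with a bound in terms of $\|u\|_\infty$ and $\|\Ls u\|_{C^\mu}$.
\end{enumerate}

Let $Y$ be a smooth vector field with compact support in the unit ball of $\R^{n+1}$ which is tangent to $\{z=0\}$. By \cite[Section 2]{MPS}, where the target plays no role, the inner variation of $\mathcal E_s$ along $Y(\cdot,0)$ is a fixed nonzero multiple of
\begin{equation}\label{eq:inner}
\int\Big(|\nabla U|^2z^{-a}\dv(z^aY)-2\sum_{i,j}\partial_iU\cdot\partial_jU\,\partial_iY_j\Big)\dd m .
\end{equation}
For stationary $u$ and $Y=\zeta X$ this gives
\begin{equation}\label{eq:stat}
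\int|\nabla U|^2(\kappa\zeta+X\cdot\nabla\zeta)\dd m=2\int(X\cdot\nabla U)\cdot(\nabla\zeta\cdot\nabla U)\dd m .
\end{equation}
Radial functions $\zeta$ yield the monotonicity formula
\begin{equation}\label{eq:mono}
\Theta(0,r)-\Theta(0,r')=2\int_{B_r^+\setminus B_{r'}^+}\frac{|X\cdot\nabla U|^2}{|X|^{\kappa+2}}\dd m ,
\end{equation}
and likewise for other centers.

Finally, let $Y_k$ be a spherical harmonic of degree $k$, extended $0$-homogeneously, and let $y\in\R$. The formula for the Fourier transform of homogeneous distributions, see \cite[Chapter IV, \S4]{SW}, gives $\Ls(|x|^{-iy}Y_k)=\Lambda_k(y)|x|^{-iy-2s}Y_k$ with
\begin{equation}\label{eq:symbol}
\Lambda_k(y)=4^s\,\frac{\Gamma\big(\frac{k+n-iy}2\big)\,\Gamma\big(\frac{k+iy}2+s\big)}{\Gamma\big(\frac{k+n-iy}2-s\big)\,\Gamma\big(\frac{k+iy}2\big)} .
\end{equation}
In particular $A$ is symmetric, with eigenvalues $\lambda_k:=\Lambda_k(0)$. By Stirling's formula, $\lambda_k/k^{2s}\to1$. Hence $A$ maps $H^r(S)$ continuously into $H^{r-2s}(S)$ for every $r$.

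\subsection{Preliminaries on gradient inequalities}

We use Simon's inequality in the abstract form given by Feehan and Maridakis. The following is a special case of \cite[Theorems 3 and 4]{FM}; compare \cite[Section 3.14]{Si96}.

\begin{theorem}\label{thm:FM}
Let $\cX\subset\mathcal Y\subset\mathcal H$ and $\cX\subset\mathcal G\subset\mathcal H$ be dense continuous inclusions of Hilbert spaces. Let $\mathcal F$ and $M$ be analytic maps from a neighborhood of $0\in\cX$ into $\R$ and $\mathcal Y$, respectively, with $D\mathcal F(\xi)\psi=\langle M(\xi),\psi\rangle_{\mathcal H}$ and $M(0)=0$. Assume that $DM(\xi)$ extends to a bounded operator $\mathcal G\to\mathcal H$ which depends continuously on $\xi$. Assume also that $DM(0)$ is Fredholm of index zero, both from $\cX$ to $\mathcal Y$ and from $\mathcal G$ to $\mathcal H$.

Then there are $Z>0$ and $\theta\in[\frac12,1)$ such that $\|M(\xi)\|_{\mathcal H}\ge Z|\mathcal F(\xi)-\mathcal F(0)|^\theta$ for all small $\xi\in\cX$. One can take $\theta=\frac12$ if $M^{-1}(0)$ contains a smooth manifold through $0$ of dimension $\dim\ker DM(0)$.
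\end{theorem}

\section{Analyticity}

In this section and the next, $N$ and $\varphi$ are as in Theorem \ref{thm:LS}. Let
\[
\cX^r:=\{\xi\in H^r(S,\R^d)\mid P(\varphi)\xi=\xi\}.
\]
For small $\xi\in\cX^\ell$ we set
\[
\Psi(\xi):=\Pi(\varphi+\xi),\qquad \mathcal F(\xi):=F(\Psi(\xi)),\qquad M(\xi):=2P(\varphi)\,D\Pi(\varphi+\xi)^{\top}A\Psi(\xi).
\]
Since $A$ is symmetric, $M$ is the $L^2$-gradient of $\mathcal F$.

The map $(p,\xi)\mapsto(p,\Pi(p+\xi))$ is a diffeomorphism from a neighborhood of the zero section of $TN$ onto a neighborhood of the diagonal in $N\times N$. Hence every $v\in H^\ell(S,N)$ close to $\varphi$ equals $\Psi(\xi)$ for a small $\xi\in\cX^\ell$. Moreover, $D\Pi(\varphi+\xi)$ takes values in $T_{\Psi(\xi)}N$, so its transpose annihilates normal vectors. This gives the pointwise bound
\begin{equation}\label{eq:Mtau}
|M(\xi)|\le C\,|\tau(\Psi(\xi))| ,
\end{equation}
and in particular $M(0)=0$.

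\begin{lemma}\label{lem:analytic}
The maps $\mathcal F:\cX^\ell\to\R$ and $M:\cX^\ell\to\cX^{\ell-2s}$ are analytic near $0$.
\end{lemma}

\begin{proof}
As $N$ is compact and analytic, $\Pi$ extends holomorphically to a complex neighborhood of $N$. Cauchy's estimates give $\|(\partial^\nu\Pi)\circ\varphi\|_{C^\ell}\le C^{|\nu|+1}\nu!$ for all multi-indices $\nu$. Since $H^\ell(S)$ is a Banach algebra, the series $\sum_\nu\partial^\nu\Pi(\varphi)\xi^\nu/\nu!$ converges normally in $H^\ell$ for small $\xi$. Thus $\Psi$ is analytic with values in $H^\ell$. The same argument applies to $\xi\mapsto D\Pi(\varphi+\xi)$. Now $\mathcal F$ and $M$ are obtained from these two maps by composing with the bounded operator $A:H^\ell\to H^{\ell-2s}$, the bounded product $H^\ell\times H^{\ell-2s}\to H^{\ell-2s}$, and integration.
\end{proof}

\section{The Fredholm property and the gradient inequality}

We compare the linearization of $M$ with a power of the Laplacian on $S$.

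\begin{lemma}\label{lem:fredholm}
The operator $DM(\xi)$ extends to a bounded operator $\cX^{2s}\to\cX^0$ which depends continuously on $\xi\in\cX^\ell$. For $r\in\{2s,\ell\}$, the operator $DM(0):\cX^r\to\cX^{r-2s}$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
For $n=1$ all spaces have the same finite dimension, so let $n\ge2$. With the derivatives of $\Pi$ evaluated at $\varphi+\xi$, we have
\[
DM(\xi)\psi=2P(\varphi)D\Pi^\top A(D\Pi\,\psi)+2P(\varphi)\big(D^2\Pi[\psi,\cdot]\big)^\top A\Psi(\xi).
\]
The first claim follows because $H^\ell\subset C^2$, functions of class $C^2$ are multipliers of $H^{2s}$, and $A\Psi(\xi)\in H^{\ell-2s}\subset L^\infty$.

At $\xi=0$ the second summand is multiplication by a smooth matrix, hence compact from $H^r$ to $H^{r-2s}$. The operator $A-(1-\Delta_S)^s$ is compact between these spaces too, since its eigenvalue on the harmonics of degree $k$ is $o(k^{2s})$. So $DM(0)$ is a compact perturbation of $2P(\varphi)(1-\Delta_S)^s$. By Seeley's theorem \cite{Se}, $(1-\Delta_S)^s$ is an elliptic pseudodifferential operator of order $2s$, and its principal symbol is scalar. Therefore $P(\varphi)(1-\Delta_S)^s$ is an elliptic operator on the bundle $\varphi^*TN$. It is formally self-adjoint, so it is Fredholm of index zero on the whole Sobolev scale.
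\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LS}]
By Lemmas \ref{lem:analytic} and \ref{lem:fredholm}, Theorem \ref{thm:FM} applies with $\cX=\cX^\ell$, $\mathcal Y=\cX^{\ell-2s}$, $\mathcal G=\cX^{2s}$ and $\mathcal H=\cX^0$. The claim follows from \eqref{eq:Mtau}.
\end{proof}

\section{A priori estimates}

Theorem \ref{thm:LS} applies only to maps which are close to $\varphi$ in a strong norm. In this section we show that such norms are controlled by the energy. For spheres this is contained in \cite{MPS}, see also \cite{BC}. Here $N$ is any smooth closed target.

\begin{lemma}\label{lem:boot}
Let $u:\R^n\to N$ be smooth and $s$-harmonic in $D_2$, with $|\nabla u|\le2$ there. Then $\|u\|_{C^k(D_1)}\le C(k,n,s,N)$ for all $k$.
\end{lemma}

\begin{proof}
Extend $\Pi$ from a neighborhood of $N$ to a smooth map on $\R^d$, and let $P^\perp:=1-P$. For $p,q\in N$ we have $q-p=\Pi(q)-\Pi(p)$ and $D\Pi(p)=P(p)$. So Taylor's formula gives
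\[
P^\perp(p)(q-p)=B(p,q)[q-p,q-p]
\]
with a smooth family $B$ of bilinear maps. With $\delta_hu:=u(\cdot+h)-u$, the equation becomes
\[
\Ls u=P^\perp(u)\Ls u=-c_{n,s}\int_{\R^n}\frac{P^\perp(u)\,\delta_hu}{|h|^{n+2s}}\dd h .
\]
Suppose that $u$ is bounded in $C^\mu$ on some ball, where $\mu\ge1$. Split the integral with a smooth cutoff in $h$ which equals one near $0$ and has small support. The outer part involves only $u(x)$ and the convolution of $u$ with a smooth kernel whose derivatives are integrable. It is therefore bounded in $C^\mu$.

On a smaller ball and for small $h$ we have $\|\delta_hu\|_\infty\le C|h|$ and $\|\delta_hu\|_{C^{\mu-s}}\le C|h|^s$. Hence
\[
\big\|B(u,u(\cdot+h))[\delta_hu,\delta_hu]\big\|_{C^{\mu-s}}\le C\|\delta_hu\|_\infty\|\delta_hu\|_{C^{\mu-s}}\le C|h|^{1+s}.
\]
As $1+s>2s$, the inner part is bounded in $C^{\mu-s}$. By (E4), $u$ is bounded in $C^{\mu+s/2}$ on a still smaller ball. The claim follows by iteration.
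\end{proof}

The next proof is Schoen's rescaling argument from \cite{Sc}.

\begin{lemma}\label{lem:eps}
Let $u$ be stationary in $D_1$ with property {\rm(R)}. There is $\eps_0>0$ such that $D_{4r}(x)\subset D_1\setminus\{0\}$ and $\Theta(x,2r)\le\eps_0$ imply that $u$ is smooth in $D_r(x)$, and that $|\nabla^ku|\le C_kr^{-k}$ in $D_{r/4}(x)$ for all $k$.
\end{lemma}

\begin{proof}
Translate and rescale so that $x=0$ and $r=1$. By monotonicity, $\Theta(y,\varrho)\le2^\kappa\eps_0$ for $|y|\le1$ and $\varrho\le1$. If $2^\kappa\eps_0<\eps_1$, then $u$ is smooth near $\overline{D_1}$.

Let $(1-|y|)|\nabla u(y)|$ attain its maximum over $\overline{D_1}$ at $y_0$, and suppose that the maximum exceeds $4$. Put $\varrho:=|\nabla u(y_0)|^{-1}$ and $\tilde u:=u(y_0+\varrho\,\cdot)$. Then $|\nabla\tilde u(0)|=1$, and $|\nabla\tilde u|\le2$ in $D_2$. By Lemma \ref{lem:boot}, $\tilde u$ is bounded in $C^2(D_1)$. By (E3), its distance from a constant in $L^2(D_1)$ is at most $C\sqrt{\eps_0}$. For small $\eps_0$ this contradicts $|\nabla\tilde u(0)|=1$. Hence $|\nabla u|\le8$ in $D_{1/2}$, and Lemma \ref{lem:boot} applies to $u(\cdot/4)$.
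\end{proof}

Next we exclude concentration of energy. The use of Marstrand's theorem for this purpose is taken from \cite{MSW,MPS}.

\begin{lemma}\label{lem:noconc}
In the situation of Theorem \ref{thm:unique}, let $U_{r}$ and $\Phi$ be the extensions of $u_{r}$ and $\varphi$. Then $|\nabla U_{r_j}|^2\dd m\rightharpoonup|\nabla\Phi|^2\dd m$ as measures on $\{z\ge0\}\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $s=\frac12$ this follows from (E1). Let $s\neq\frac12$. By (E1) and Fatou's lemma, every subsequential limit has the form $\mu=|\nabla\Phi|^2\dd m+\nu$, where $\nu\ge0$ is carried by $\{z=0\}$. Fix $x\in\R^n\setminus\{0\}$. The ratio $r^{-\kappa}\mu(B_r(x))$ is nondecreasing for small $r$. By (E2), the contribution of $\Phi$ to it is $O(r^2+r^{4s})$. So $\lim_{r\to0}r^{-\kappa}\nu(B_r(x))$ exists and is finite.

If this limit is less than $\eps_0$, then Lemma \ref{lem:eps} bounds all derivatives of $u_{r_j}$ near $x$. In that case $\nu$ vanishes near $x$, by (E2) and dominated convergence. Thus $\nu$ has a positive and finite $\kappa$-dimensional density $\nu$-almost everywhere. By Marstrand's theorem \cite[Theorem 14.10]{Ma}, a nonzero measure can have this property only if $\kappa$ is an integer. Since $\kappa=n-2s$ is not, $\nu=0$.
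\end{proof}

\section{Uniqueness of tangent maps}

Let $u$ and $\varphi$ be as in Theorem \ref{thm:unique}. Our aim is to bound both $\tau(u_r|_S)$ and the difference between $F(u_r|_S)$ and $\kappa\Theta(0,r)$ by the drop of $\Theta$ over neighboring scales. Theorem \ref{thm:LS} then becomes a difference inequality for $\Theta$, of the kind used by Colding and Minicozzi in \cite{CM}.

Let $S_+$ be the upper unit hemisphere of $\R^{n+1}$ with the measure $d_sz^a\dd\mathcal H^n$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for its $L^2$-norm and inner product, and $\nabla_{\!S}$ for the gradient on $S_+$. Functions with zero trace on $S=\partial S_+$ satisfy the Poincar\'e inequality $\|W\|\le C\|\nabla_{\!S}W\|$.

For $\psi\in C^\infty(S,\R^d)$ let $\hat\psi$ be the extension of $\psi(x/|x|)$, restricted to $S_+$. The extension is $0$-homogeneous, so (E1) and (E2) give
\begin{equation}\label{eq:hat}
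\langle\nabla_{\!S}\hat\psi,\nabla_{\!S}W\rangle=\int_SA\psi\cdot W\qquad\text{for all }W\in H^1(S_+).
\end{equation}
In particular $F(v)=\|\nabla_{\!S}\hat v\|^2$. By Jensen's inequality, $|\hat\psi|^2$ is at most the extension of $|\psi|^2$. Together with the invariance under $O(n)$, this shows that $\|\hat\psi\|\le C\|\psi\|_{L^2(S)}$.

We pass to the variable $t=-\log r\ge3$ and put
\[
V(t):=U(e^{-t}\,\cdot)|_{S_+},\qquad v(t):=u(e^{-t}\,\cdot)|_S,\qquad \Theta(t):=\Theta(0,e^{-t}).
\]
The equation for $U$ becomes
\begin{equation}\label{eq:cyl}
-z^{-a}\dv_S(z^a\nabla_{\!S}V)=V_{tt}-\kappa V_t=:f .
\end{equation}
By \eqref{eq:mono} we have $\Theta'=-2\|V_t\|^2$. Differentiating the definition of $\Theta$ gives $\Theta'=\kappa\Theta-\|V_t\|^2-\|\nabla_{\!S}V\|^2$. Hence, for almost every $t$,
\begin{equation}\label{eq:poho}
\kappa\Theta=\|\nabla_{\!S}V\|^2-\|V_t\|^2 .
\end{equation}
We define
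\[
E(t):=\Theta(t)-\Theta(\infty),\qquad \eta(t):=\big(E(t-2)-E(t+2)\big)^{1/2}.
\]
The function $E$ decreases to zero, and $\eta(t)^2=2\int_{t-2}^{t+2}\|V_t\|^2$.

Fix $\zeta\in C_c^\infty(B_3,[0,1])$ with $\zeta=1$ on $B_2$. For $x\in S$ let $\zeta_x:=\zeta((\cdot-x)/\varrho)$ and
\[
I_x(t):=(2\varrho)^{-\kappa}\int\zeta_x|\nabla U_{e^{-t}}|^2\dd m .
\]
Here we choose $\varrho<\frac1{10}$ so small that the same expression for $\Phi$ is at most $\eps_0/4$ for all $x\in S$. This is possible by (E2). We call $t$ \emph{regular} if $I_x(t)\le\eps_0$ for all $x\in S$. By Lemma \ref{lem:eps}, at regular times every derivative of $u_{e^{-t}}$ is bounded on a fixed neighborhood of $S$, uniformly in $t$.

\begin{lemma}\label{lem:local}
We have $|I_x'(t)|\le C\eta(t)$ for all $x\in S$ and $t\geq3$.
\end{lemma}

\begin{proof}
With $r=e^{-t}$, identity \eqref{eq:stat} for $u_r$ says that
\[
I_x'(t)=2(2\varrho)^{-\kappa}\int(X\cdot\nabla U_r)\cdot(\nabla\zeta_x\cdot\nabla U_r)\dd m .
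\]
The function $\zeta_x$ is supported in $\{\frac12<|X|<2\}$. The claim follows from the Cauchy--Schwarz inequality, \eqref{eq:mono} and the boundedness of $\Theta$.
\end{proof}

The monotonicity formula controls $V_t$ only in $L^2$ of the extended domain. The next lemma upgrades this to a bound for $V_{tt}$ and for the trace $v_t$.

\begin{lemma}\label{lem:cacc}
If all times in $[t-2,t+2]$ are regular, then
\[
\int_{t-1}^{t+1}\Big(\|V_{tt}\|^2+\|V_t\|^2+\|v_t\|_{L^2(S)}^2\Big)\le C\eta(t)^2 .
\]
\end{lemma}

\begin{proof}
Replace $u$ by $u_{e^{-t}}$ and work in the annulus $\mathcal A:=\{e^{-2}<|X|<e^2\}$. There $g:=\Ls u$ is smooth, and it is bounded uniformly in $t$. Let $W:=X\cdot\nabla U$. By scale invariance, $\dv(z^a\nabla W)=0$. We have
\[
z^a\partial_zW=(x\cdot\nabla_x+2s)(z^a\partial_zU)-z^{1+a}\Delta_xU .
\]
So by (E2), $W$ belongs to $H^1(m)$ on $\mathcal A$, its trace is $w:=x\cdot\nabla u$, and $-d_sz^a\partial_zW\to x\cdot\nabla g+2sg$.

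Since $w$ is tangent and $g$ is normal to $N$, we have $g\cdot w=0$. Differentiating this identity gives
\[
(x\cdot\nabla g+2sg)\cdot w=-g\cdot P^\perp(u)(x\cdot\nabla w).
\]
Differentiating $w=P(u)w$ shows that $|P^\perp(u)(x\cdot\nabla w)|\le C|w|^2$. Choose $\chi\in C_c^\infty(\mathcal A)$ with $\chi=1$ on $\{e^{-1}\le|X|\le e\}$, and test the equation for $W$ with $\chi^2W$. We obtain
\[
\int|\nabla(\chi W)|^2\dd m\le\int|\nabla\chi|^2|W|^2\dd m+C\int_{\R^n}\chi^2|w|^2\dd x .
\]
Using the trace inequality in (E3), we absorb the last term and arrive at
\[
\int|\nabla(\chi W)|^2\dd m+\int_{\R^n}\chi^2|w|^2\dd x\le C\int_{\mathcal A}|W|^2\dd m\le C\eta(t)^2 .
\]
This is the claim, because $V_t=-W$, $v_t=-w$ and $V_{tt}=X\cdot\nabla W$.
\end{proof}

\begin{lemma}\label{lem:slice}
If all times in $[t-2,t+2]$ are regular, then there is $t'\in[t-1,t+1]$ with
\[
\|\tau(v(t'))\|_{L^2(S)}\le C\eta(t),\qquad|\kappa\Theta(t')-F(v(t'))|\le C\eta(t)^2 .
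\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cacc} there is $t'\in[t-1,t+1]$ at which \eqref{eq:poho} holds and $\|f\|+\|V_t\|\le C\eta(t)$. We evaluate everything at $t'$. Let $g$ be the restriction of $\Ls u_{e^{-t'}}$ to $S$. By \eqref{eq:cyl} and (E2),
\[
\langle\nabla_{\!S}V,\nabla_{\!S}W\rangle=\langle f,W\rangle+\int_Sg\cdot W\qquad\text{for all }W\in H^1(S_+).
\]

First take $W=\hat\psi$. By \eqref{eq:hat} and the symmetry of $A$, the left side equals $\int_SAv\cdot\psi$. Hence $\|Av-g\|_{L^2(S)}\le C\|f\|$. Since $P(v)g=0$, the first estimate follows.

Now take $W=V-\hat v$, which has zero trace. By \eqref{eq:hat}, $\nabla_{\!S}\hat v$ is orthogonal to $\nabla_{\!S}W$. Therefore $\|\nabla_{\!S}W\|^2=\langle f,W\rangle$, and the Poincar\'e inequality gives $\|\nabla_{\!S}W\|\le C\|f\|$. The same orthogonality gives $\|\nabla_{\!S}V\|^2=F(v)+\|\nabla_{\!S}W\|^2$. Inserting this into \eqref{eq:poho} proves the second estimate.
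\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\emph{Step 1: the limit.} Let $t_j:=-\log r_j$. By Lemma \ref{lem:noconc}, $\sup_xI_x(t_j)\le\eps_0/2$ for large $j$. Since $\eta(t)\to0$, Lemma \ref{lem:local} shows that all times in $[t_j-2,t_j+2]$ are regular for large $j$. The resulting derivative bounds and the convergence in $L^2_{\rm loc}$ imply that $v(t_j+t)\to\varphi$ in $H^\ell(S)$, uniformly for $|t|\le2$. We apply Lemma \ref{lem:slice} at $t_j$ and let $j\to\infty$. This gives
\[
\tau(\varphi)=0,\qquad F(\varphi)=\kappa\Theta(\infty).
\]
Let $\delta$ and $\theta$ be the constants of Theorem \ref{thm:LS} for $\varphi$. We call $t$ \emph{good} if it is regular and $\|v(t)-\varphi\|_{H^\ell}\le\delta$.

\emph{Step 2: a difference inequality.} Suppose that all times in $[t-2,t+2]$ are good, and let $t'$ be as in Lemma \ref{lem:slice}. By Theorem \ref{thm:LS},
\[
\kappa E(t+2)\le\kappa E(t')\le|F(v(t'))-F(\varphi)|+C\eta(t)^2\le C\eta(t)^{1/\theta}+C\eta(t)^2 .
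\]
We have $E(t-2)=E(t+2)+\eta(t)^2$ and $1/\theta\le2$, and $\eta$ is bounded. Hence
\begin{equation}\label{eq:diff}
E(t-2)^\theta\le C\eta(t).
\end{equation}
If $E(t-2)>0$, concavity gives $E(t-2)^{1-\theta}-E(t+2)^{1-\theta}\ge(1-\theta)E(t-2)^{-\theta}\eta(t)^2$. So in every case
\[
\eta(t)\le C\big(E(t-2)^{1-\theta}-E(t+2)^{1-\theta}\big).
\]
Consequently, if $T_1\le T_2$ and all times in $[T_1-2,T_2+2]$ are good, then
\begin{equation}\label{eq:length}
\int_{T_1}^{T_2}\eta\le C\,E(T_1-2)^{1-\theta},
\end{equation}
with $C$ independent of $T_1$ and $T_2$.

\emph{Step 3: all large times are good.} Fix a large $j$. Let $T\ge t_j+2$ be the supremum of all $T'$ such that $[t_j-2,T']$ consists of good times, and suppose that $T<\infty$. By \eqref{eq:length} and the trivial bound $\eta(t)^2\le E(t-2)$,
\[
\int_{t_j}^{T+3}\eta\le C\,E(t_j-2)^{1-\theta}+5E(t_j-2)^{1/2}=:o_j ,
\]
and $o_j\to0$. By Lemma \ref{lem:local}, $I_x\le\eps_0/2+Co_j$ on $[t_j,T+3]$. So all these times are regular if $j$ is large.

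For $t\in[t_j,T+1]$, Lemma \ref{lem:cacc} now gives $\int_{t-1}^{t+1}\|v_t\|_{L^2(S)}\le C\eta(t)$. Integrating in $t$, we find
\[
\|v(t)-\varphi\|_{L^2(S)}\le\|v(t_j)-\varphi\|_{L^2(S)}+Co_j\qquad\text{for }t\in[t_j,T+1].
\]
At regular times $v(t)$ is bounded in $H^{2\ell}(S)$. None of the constants depends on $j$ or $T$. By interpolation, all times in $[t_j,T+1]$ are therefore good if $j$ is large. This contradicts the choice of $T$, so $T=\infty$.

\emph{Step 4: convergence.} By Lemma \ref{lem:cacc} and \eqref{eq:length}, for all large $t$,
\begin{equation}\label{eq:dist}
\|v(t)-\varphi\|_{L^2(S)}\le\int_t^\infty\|v_t\|_{L^2(S)}\le C\,E(t-2)^{1-\theta}.
\end{equation}
Here we used that $v(t_j)\to\varphi$. Thus $\varphi$ is the only tangent map.

For the rate we may increase $\theta$ and assume that $\theta>\frac12$. We may also assume that $E>0$, since otherwise $v(t)=\varphi$ for large $t$. Convexity and \eqref{eq:diff} give
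\[
E(t+2)^{1-2\theta}-E(t-2)^{1-2\theta}\ge(2\theta-1)E(t-2)^{-2\theta}\eta(t)^2\ge C^{-1}.
\]
Hence $E(t)\le Ct^{-1/(2\theta-1)}$. We insert this into \eqref{eq:dist} and interpolate with the uniform bounds for all derivatives of $v(t)$. The claim follows with $\alpha=\frac{1-\theta}{2(2\theta-1)}$.
\end{proof}

\begin{remark}
The theorem also holds for tangent maps at infinity. Let $u$ be stationary in every ball, with $\sup_r\Theta(0,r)<\infty$ and with property (R) outside a compact set, and let $r_j\to\infty$. Put $t=\log r$, $E=\Theta(\infty)-\Theta$ and $f=V_{tt}+\kappa V_t$. Then \eqref{eq:poho} is unchanged. Since Theorem \ref{thm:LS} and Lemma \ref{lem:slice} bound absolute values, the proof applies without further modification.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:low}]
For $s>\frac12$, case (i) is contained in (ii). In each remaining case, blow-up sequences subconverge strongly to maps of the same class, and maps of this class are smooth outside a locally finite set. For (i) and (ii) see \cite[Theorems 1.2 and 1.3, Section 7]{MPS}, and for (iii) see \cite[Theorem 1.3, Section 3]{MP}. A $0$-homogeneous map with a locally finite singular set is smooth away from the origin. So Theorem \ref{thm:unique} applies at every point.

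Now let $n=2$, $s=\frac12$ and $N=\Sp^1\subset\mathbb C$. By \cite[Theorem 1.4]{MP} we may assume, after an orthogonal transformation of the target, that $\varphi$ is the identity of $\Sp^1$. Formula \eqref{eq:symbol} gives $\lambda_k=k$. For a real function $\psi$ with Fourier coefficients $\psi_k$, the quadratic part of $F(e^{i\psi}\varphi)$ is
\[
2\pi\sum_{k\in\mathbb Z}\big(|k+1|-1\big)|\psi_k|^2=2\pi\sum_{|k|\ge2}\big(|k|-1\big)|\psi_k|^2 .
\]
Thus $\ker DM(0)$ has dimension three. The M\"obius transformations $v$ of the disc form a three-dimensional manifold, and they satisfy $Av=|v'|v$, that is, $\tau(v)=0$. By Theorem \ref{thm:FM} we may take $\theta=\frac12$. Then \eqref{eq:diff} shows that $E$ decays exponentially in $t$. The power rate follows from \eqref{eq:dist} and interpolation.
\end{proof}

\section{Slow convergence and non-uniqueness}

Let $n\ge2$, $\omega=x/|x|$ and $t=-\log|x|$. We look for maps of the form $(\rho\,\omega,b)\in\R^n\times\R^l$, where $\rho$ and $b$ depend only on $t$. Define the operator $L$ on functions of $t$ by $\Ls[b(t)]=|x|^{-2s}Lb(t)$. Polar coordinates give
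\begin{equation}\label{eq:equiv}
\Ls[\rho(t)\omega]=|x|^{-2s}\Big(L\rho(t)+\int_\R\rho(t+h)k_1(h)\dd h\Big)\omega .
\end{equation}
For a smooth bounded curve $\gamma$ and a smooth Lipschitz function $\sigma(t)$ they also give
\begin{equation}\label{eq:chain}
L[\gamma(\sigma)]=\gamma'(\sigma)L\sigma-\int_\R\big(\gamma(\sigma+\delta_h\sigma)-\gamma(\sigma)-\gamma'(\sigma)\delta_h\sigma\big)k_0(h)\dd h .
\end{equation}
Here $\delta_h\sigma=\sigma(\cdot+h)-\sigma$ and
\[
k_i(h):=c_{n,s}\,e^{-nh}\int_S\frac{(1-\omega_1)^i}{|e_1-e^{-h}\omega|^{n+2s}}\dd\omega,\qquad i=0,1.
\]
Both kernels decay exponentially as $h\to\pm\infty$. We have $k_0(h)\le C|h|^{-1-2s}$, and $k_1$ is integrable with $\int k_1=\lambda_1$.

By \eqref{eq:symbol}, $L=K\partial_t$, where $K$ is the Fourier multiplier with symbol
\[
\frac{\Lambda_0(y)}{iy}=2^{2s-1}\frac{\Gamma\big(\frac{n-iy}2\big)\,\Gamma\big(s+\frac{iy}2\big)}{\Gamma\big(\frac{n-iy}2-s\big)\,\Gamma\big(1+\frac{iy}2\big)} .
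\]
Let $c>0$ be its value at $y=0$. Since $n>2s$, the symbol has neither zeros nor poles on $\R$. By Stirling's formula it is elliptic of order $2s-1$. Hence $K^{-1}$ maps $C^\mu(\R)$ boundedly into $C^{\mu+2s-1}(\R)$ whenever both exponents are positive and not integers, see \cite[Chapter VI, \S5.3]{St}.

Let $\cD_j$ be the space of smooth functions which, together with all their derivatives, are bounded on $\R$ and $O(t^{-j})$ as $t\to+\infty$. Both $K$ and $K^{-1}$ preserve $\cD_j$. Indeed, each is the composition of $(1-\partial_t^2)^2$ with the convolution by a rapidly decreasing function.

The next lemma solves the tangential part of the equation exactly, by reparametrizing a given curve.

\begin{lemma}\label{lem:curve}
Let $\gamma=(\rho,b):\R\to(0,\infty)\times\R^l$ be smooth, bounded and constant on $(-\infty,0]$, and let $p\ge1$. Put $Q_0:=c+\lambda_1\rho\rho'/|\gamma'|^2$. Suppose that, as $\sigma\to\infty$ and for all $j\ge0$,
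\[
\rho\to1,\qquad|\gamma'|\ge C^{-1}\sigma^{-p},\qquad\gamma^{(j+1)}=O(\sigma^{-p-j}),\qquad Q_0^{(j)}=O(\sigma^{-1-j}).
\]
Then there is a smooth function $\sigma(t)$ with $\frac12\le\sigma'\le\frac32$ and $\sigma^{(j+1)}\in\cD_j$ for all $j\geq0$, such that the map $u:=(\rho(\sigma)\omega,b(\sigma))$ satisfies
\begin{equation}\label{eq:exact}
\Ls u=\mu(t)\,|x|^{-2s}\big(2\rho(\sigma)\omega,-w(t)\big),\qquad w\cdot b'(\sigma)=(\rho^2)'(\sigma)
\end{equation}
for all large $t$. Here $\mu(t)\to\lambda_1/2$ and $w^{(j)}=O(t^{-1-j})$ for all $j\geq0$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:equiv}, we define $\mu$ and $w$ by
\[
2\mu\rho(\sigma)=L[\rho(\sigma)]+\int\rho(\sigma+\delta_h\sigma)k_1\dd h,\qquad\mu w=-L[b(\sigma)] .
\]
The asserted properties of $\sigma$ imply $\partial_t^{j}[\gamma(\sigma)]\in\cD_j$ for all $j$, and hence the claims on $\mu$ and $w$. It remains to find $\sigma$ such that $b'\cdot L[b(\sigma)]+2\mu\rho\rho'=0$ for large $t$. We insert \eqref{eq:chain} and divide by $|\gamma'|^2$. The equation becomes
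\begin{equation}\label{eq:sigma}
L\sigma-c=-Q_0(\sigma)+\int(\delta_h\sigma)^2Q_1(\sigma,\delta_h\sigma)k_0\dd h-\int\delta_h\sigma\,Q_2(\sigma,\delta_h\sigma)k_1\dd h ,
\end{equation}
where
\begin{align*}
Q_1(\sigma,y)&:=\frac{\gamma'(\sigma)}{|\gamma'(\sigma)|^2}\cdot\int_0^1(1-r)\gamma''(\sigma+ry)\dd r,\\
Q_2(\sigma,y)&:=\frac{Q_0(\sigma)-c}{\lambda_1\rho(\sigma)}\int_0^1\rho'(\sigma+ry)\dd r .
\end{align*}
By the assumptions, each $Q\in\{Q_0,Q_1,Q_2\}$ satisfies, for large $\sigma$,
\begin{equation}\label{eq:Q}
|\partial_\sigma^i\partial_y^jQ|\le C_{ij}\,\sigma^{-1-i}(1+|y|)^{p+1+i+j}.
\end{equation}
Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Write $\sigma(t)=t+\int_0^t\xi$, and let $R(\xi)$ be the right side of \eqref{eq:sigma} multiplied by $\chi(\sigma/T)$, where $T$ is large. The functions $\chi(\sigma/T)Q$ satisfy \eqref{eq:Q} uniformly in $T$. Since $L\sigma=c+K\xi$, it suffices to solve
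\[
\xi=K^{-1}R(\xi).
\]

\emph{Existence.} The set $\mathcal K:=\{\|\xi\|_{C^s(\R)}\le\frac12\}$ is convex, and it is compact with respect to locally uniform convergence. For $\xi\in\mathcal K$ we have $|\delta_h\sigma|\le2|h|$ and $|\partial_t\delta_h\sigma|\le1$. Hence $\|(\delta_h\sigma)^2\|_{C^{1-s}}\le C|h|^{1+s}$ for $|h|\le1$. Together with \eqref{eq:Q} and the bounds on the kernels, this gives $\|R(\xi)\|_{C^{1-s}}\le C/T$. So $K^{-1}R$ maps $\mathcal K$ into itself if $T$ is large.

If $\xi_i\to\xi$ in $\mathcal K$, then $R(\xi_i)\to R(\xi)$ pointwise and boundedly. Thus $K^{-1}R(\xi_i)\to K^{-1}R(\xi)$ as tempered distributions, and by compactness also in $\mathcal K$. The Schauder--Tychonoff theorem provides a fixed point $\xi$.

\emph{Smoothness.} If $\xi\in C^\nu(\R)$, then $\|\delta_h\sigma\|_{C^{\nu+1-s}}\le C(|h|^s+|h|)$. As in the proof of Lemma \ref{lem:boot}, we get $R(\xi)\in C^{\nu+1-s}(\R)$, and then $\xi\in C^{\nu+s/2}(\R)$. By iteration, $\xi\in\cD_0$.

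\emph{Decay.} Suppose that $\xi^{(i)}\in\cD_i$ for all $i\le j$. For $1\le i\le j$, the function $\partial_t^i\delta_h\sigma=\int_t^{t+h}\xi^{(i)}$ and all its $t$-derivatives are then $O(|h|(1+|h|)^it^{-i})$. By \eqref{eq:Q} and the chain rule, each of the first $j$ derivatives of $R(\xi)$ gains a factor $t^{-1}$, and further derivatives lose nothing. So $\partial_t^jR(\xi)\in\cD_{j+1}$. It follows that $\xi^{(j)}\in\cD_{j+1}$, and in particular $\xi^{(j+1)}\in\cD_{j+1}$. Induction on $j$ completes the proof.
\end{proof}

Our targets have the form
\[
N_J:=\{(y,b)\in\R^n\times\R^l\mid|y|^2=J(b)\}.
\]
We call a smooth function $J$ \emph{admissible} if $\{J\ge0\}$ is a closed ball, $0$ is a regular value of $J$, and $D^2J\ge-2$ on this ball. Then $N_J$ is a closed hypersurface with normal vector $(2y,-\nabla J)$. Minimality will follow from Hardy's inequality, as in the work of J\"ager and Kaul \cite{JK} on the equator map.

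\begin{lemma}\label{lem:min}
Let $u$ be as in Lemma \ref{lem:curve} and let $J$ be admissible. Suppose that $J(b)=\rho^2$ along $\gamma$, and that $\nabla J(b(\sigma(t)))=w(t)$ for large $t$. Then $u$ is a stationary $s$-harmonic map into $N_J$ in a small ball around the origin. It is minimizing there if $n\ge n_0(s)$.
\end{lemma}

\begin{proof}
The map $u$ is bounded and $|\nabla u|\le C/|x|$. As $n>2s$, it has finite energy in every ball. Herbst's inequality \cite{He} states that
\[
\|(-\Delta)^{s/2}\psi\|_{L^2}^2\ge H\int\frac{|\psi|^2}{|x|^{2s}}\dd x,\qquad H:=4^s\,\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2}.
\]
Moreover, test functions vanishing near the origin are dense in $H^s(\R^n)$. So the first identity in \eqref{eq:exact} may be tested with every $\psi\in H^s$ supported in a small ball $D$ around the origin. Its right side is normal to $N_J$, hence $u$ is $s$-harmonic in $D$.

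Inner variations supported away from the origin vanish, because $u$ is smooth there. A cutoff in \eqref{eq:inner} shows that the inner variation vanishes whenever $Y(0)=0$. It is therefore a linear function of $Y(0)$, and this function is zero by the $O(n)$-equivariance of $u$. Thus $u$ is stationary.

Let $u+\psi$ be a competitor in $D$, with $u=(y,b)$ and $\psi=(\psi_1,\psi_2)$. Since both maps take values in $N_J$,
\[
2y\cdot\psi_1-\nabla J(b)\cdot\psi_2=J(b+\psi_2)-J(b)-\nabla J(b)\cdot\psi_2-|\psi_1|^2\ge-|\psi|^2 .
\]
As $\mu>0$ in $D$, we obtain
\[
\mathcal E_s(u+\psi,D)-\mathcal E_s(u,D)=\frac12\|(-\Delta)^{s/2}\psi\|_{L^2}^2+\int\Ls u\cdot\psi\ge\int\Big(\frac H2-\mu\Big)\frac{|\psi|^2}{|x|^{2s}} .
\]
This is nonnegative if $\lambda_1<H$ and $D$ is small. As $n\to\infty$, $\lambda_1$ grows like $n^s$ and $H$ grows like $n^{2s}$. So $\lambda_1<H$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
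In both cases we define $\gamma$ for large $\sigma$. To obtain a curve on $\R$, we fix a large $\sigma_0$ and precompose with a smooth function $\R\to[\sigma_0,\infty)$ which is constant on $(-\infty,0]$ and equals the identity near $+\infty$. At the end we rescale the ball of Lemma \ref{lem:min} to $D_1$.

(a) Let $l=2$ and $\vartheta:=\log\sigma$, and put
\[
b:=\Big(1+\frac1\vartheta\Big)e^{i\vartheta},\qquad\rho^2:=1+\frac{2c}{\lambda_1}\int_\sigma^\infty|b'|^2 .
\]
Then $Q_0=c\,\rho'^2/|\gamma'|^2$, and Lemma \ref{lem:curve} applies with $p=1$. For large $\vartheta$ we regard $w$ as a function of $\vartheta$. The functions $\rho^2-1$ and $w$ are $O(e^{-\vartheta})$, and so are all their $\vartheta$-derivatives.

Consecutive turns of the spiral $b$ are about $2\pi\vartheta^{-2}$ apart. Hence
\[
(\vartheta,q)\mapsto(1+\vartheta^{-1}+q)e^{i\vartheta},\qquad \vartheta>\log\sigma_0-2,\quad|q|<\vartheta^{-2},
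\]
is a system of coordinates on a neighborhood of the spiral. All derivatives of positive order of these coordinates are bounded. On this neighborhood we define
\[
J_0:=\chi_0(\vartheta^2q)\Big(\chi_1(\vartheta)(\rho^2-1)+\chi_2(\vartheta)\,q\;w\cdot e^{i\vartheta}\Big),
\]
and elsewhere we set $J_0:=0$. Here $\chi_0\in C_c^\infty(-1,1)$ equals one near $0$. The function $\chi_1$ rises from $0$ to $1$ on $[\log\sigma_0-1,\log\sigma_0]$, and $\chi_2$ is a translate of $\chi_1$ far to the right.

The derivatives of order $j$ of $J_0$ are $O(\vartheta^{2j}e^{-\vartheta})$, while the distance to the unit circle is comparable to $1/\vartheta$. So $J_0$ is smooth on $\R^2$. Choosing first $\sigma_0$ and then $\chi_2$, we can arrange that $J_0$ is supported in $\{|b|<2\}$, that $|J_0|\le\frac12$, and that $D^2J_0\ge-1$.

Along $\gamma$ we have $1+J_0=\rho^2$. For large $\vartheta$, the vectors $\nabla J_0$ and $w$ have the same scalar product with $e^{i\vartheta}$ by construction, and the same scalar product with $b'$ by \eqref{eq:exact}. Hence they agree.

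Let $J_1$ be a smooth, radial, convex and unbounded function which vanishes for $|b|\le2$ and satisfies $D^2J_1\le1$. Then $J:=1+J_0-J_1$ is admissible, and Lemma \ref{lem:min} applies. The angle $\log\sigma(t)$ tends to infinity, and its derivative tends to zero. Therefore the tangent maps of $u$ are exactly the maps $(x/|x|,e^{i\vartheta})$ with $\vartheta\in\R$.

(b) Let $l=1$ and $J(b):=1+(\eps b)^{2k}-2(\eps b)^{4k}$. Then $\{J\ge0\}=[-1/\eps,1/\eps]$, and $J$ is admissible for small $\eps>0$. Put $b:=b_0\sigma^{-1/(2k-2)}$ and $\rho:=J(b)^{1/2}$, where $b_0>0$ is determined by
\[
c\,b'=-\lambda_1k\,\eps^{2k}b^{2k-1}.
\]
Then $Q_0=c-c\big(1-4(\eps b)^{2k}\big)b'^2/|\gamma'|^2$. So Lemma \ref{lem:curve} applies with $p=1+\frac1{2k-2}$. Since $b'\neq0$, the second identity in \eqref{eq:exact} says that $w=J'(b)$. Lemma \ref{lem:min} applies, and $|u-(\omega,0)|$ is comparable to $b(\sigma(t))$, hence to $t^{-1/(2k-2)}$.
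\end{proof}

Two situations are not covered by Theorem \ref{thm:unique}. One is that of tangent maps with non-isolated singularities. The other is that of stationary $\frac12$-harmonic maps whose blow-ups concentrate energy. In both, the rescaled maps do not approach a smooth link in a strong norm, and we do not know whether uniqueness holds.

\begin{thebibliography}{MSW19}
\small

\bibitem[AS88]{AS} D.~Adams and L.~Simon. Rates of asymptotic convergence near isolated singularities of geometric extrema. \emph{Indiana Univ. Math. J.} 37 (1988).

\bibitem[ASS19]{ASS} G.~Akagi, G.~Schimperna and A.~Segatti. Convergence of solutions for the fractional Cahn--Hilliard system. \emph{J. Funct. Anal.} 276 (2019).

\bibitem[BC26]{BC} M.~Badran and G.~Cozzi. Uniform small energy regularity for fractional geometric problems. arXiv:2605.06128.

\bibitem[CS07]{CS} L.~Caffarelli and L.~Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations} 32 (2007).

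\bibitem[CP25]{CP} R.~Caniato and D.~Parise. Symmetric log-epiperimetric inequality for harmonic maps with analytic target and applications. arXiv:2505.08152.

\bibitem[CV26]{CV} M.~Carducci and B.~Velichkov. Uniqueness of one-phase cones with isolated singularity. arXiv:2609.35175.

\bibitem[CY19]{CY} Y.~Chen and H.~Yin. Uniqueness of tangent cones for biharmonic maps with isolated singularities. \emph{Pacific J. Math.} 299 (2019).

\bibitem[CM14]{CM} T.~H.~Colding and W.~P.~Minicozzi II. On uniqueness of tangent cones for Einstein manifolds. \emph{Invent. Math.} 196 (2014).

\bibitem[DR11]{DR} F.~Da Lio and T.~Rivi\`ere. Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres. \emph{Anal. PDE} 4 (2011).

\bibitem[FM20]{FM} P.~M.~N.~Feehan and M.~Maridakis. \L{}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces. \emph{J. Reine Angew. Math.} 765 (2020).

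\bibitem[GW89]{GW} R.~Gulliver and B.~White. The rate of convergence of a harmonic map at a singular point. \emph{Math. Ann.} 283 (1989).

\bibitem[HXZ26]{HXZ} Y.~He, C.-L.~Xiang and G.-F.~Zheng. Optimal first order global regularity for fractional harmonic maps into spheres. arXiv:2611.19817.

\bibitem[Her77]{He} I.~W.~Herbst. Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. \emph{Comm. Math. Phys.} 53 (1977).

\bibitem[JK83]{JK} W.~J\"ager and H.~Kaul. Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems. \emph{J. Reine Angew. Math.} 343 (1983).

\bibitem[JX14]{JX} T.~Jin and J.~Xiong. A fractional Yamabe flow and some applications. \emph{J. Reine Angew. Math.} 696 (2014).

\bibitem[Mat95]{Ma} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem[MP20]{MP} V.~Millot and M.~Pegon. Minimizing $1/2$-harmonic maps into spheres. \emph{Calc. Var. Partial Differential Equations} 59 (2020). arXiv:1901.05790.

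\bibitem[MPS21]{MPS} V.~Millot, M.~Pegon and A.~Schikorra. Partial regularity for fractional harmonic maps into spheres. \emph{Arch. Ration. Mech. Anal.} 242 (2021). arXiv:1909.11466.

\bibitem[MS15]{MS} V.~Millot and Y.~Sire. On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres. \emph{Arch. Ration. Mech. Anal.} 215 (2015).

\bibitem[MSW19]{MSW} V.~Millot, Y.~Sire and K.~Wang. Asymptotics for the fractional Allen--Cahn equation and stationary nonlocal minimal surfaces. \emph{Arch. Ration. Mech. Anal.} 231 (2019).

\bibitem[Mos11]{Mo} R.~Moser. Intrinsic semiharmonic maps. \emph{J. Geom. Anal.} 21 (2011).

\bibitem[RS14]{RS} X.~Ros-Oton and J.~Serra. The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. \emph{J. Math. Pures Appl.} 101 (2014).

\bibitem[Sch84]{Sc} R.~Schoen. Analytic aspects of the harmonic map problem. In: \emph{Seminar on Nonlinear Partial Differential Equations}. Springer, 1984.

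\bibitem[See67]{Se} R.~T.~Seeley. Complex powers of an elliptic operator. \emph{Proc. Sympos. Pure Math.} 10 (1967).

\bibitem[Sim83]{Si83} L.~Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118 (1983).

\bibitem[Sim96]{Si96} L.~Simon. \emph{Theorems on Regularity and Singularity of Energy Minimizing Maps}. Birkh\"auser, 1996.

\bibitem[Ste93]{St} E.~M.~Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem[SW71]{SW} E.~M.~Stein and G.~Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, 1971.

\bibitem[Whi92]{Wh} B.~White. Nonunique tangent maps at isolated singularities of harmonic maps. \emph{Bull. Amer. Math. Soc.} 26 (1992).

\end{thebibliography}

\end{document}
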